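# Entropies of subshifts of finite type on amenable groups that contain a plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a countable amenable group with decidable word problem. Suppose there is a Lipschitz map $\mathbb Z^2\to G$ with bounded fibres. We prove that the entropies of $G$-subshifts of finite type are exactly the non-negative upper semi-computable reals. This proves the conjecture in the corrigendum to Barbieri's paper [B], with one plane in place of a translation-like action of $\mathbb Z^2$.

## 1. Introduction

For a countable amenable group $G$, let $\mathcal E(G)$ be the set of entropies of non-empty $G$-subshifts of finite type (SFTs). Let $\Pi$ be the set of non-negative reals that are limits of computable non-increasing sequences of rationals. If $G$ has decidable word problem, then $\mathcal E(G)\subseteq\Pi$ [B, Propositions 4.6 and 5.11].

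**Previous results.** Hochman and Meyerovitch [HM] proved $\mathcal E(\mathbb Z^d)=\Pi$ for $d\ge2$.

Barbieri [B] considered finitely generated amenable groups with decidable word problem and a translation-like action of $\mathbb Z^2$. He proved $\delta+\Pi\subseteq\mathcal E(G)$ for some arbitrarily small $\delta\in\Pi$. His Theorem 4.7 asserted $\mathcal E(G)=\Pi$, but Salo found a gap: if $\delta$ is not computable, then $\delta+\Pi$ contains no computable number. The corrigendum restates that theorem as Conjecture A.1 and withdraws its countable version, Corollary 5.12. It recovers the equality for groups with free SFT charts of $\mathbb Z^2$ of arbitrarily small computable entropy. This covers groups containing a product of two infinite finitely generated groups.

Bartholdi and Salo [BS] proved the equality for the lamplighter group and for $BS(1,n)$. I know of no further progress on the conjecture.

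**What is new.** A *plane* in $G$ is a map $f:\mathbb Z^2\to G$ with fibres of bounded size, such that $f(u')f(u)^{-1}$ takes finitely many values as $u,u'$ range over adjacent points. For finitely generated $G$ this is a regular map in the sense of [BST]. No computability of $f$ is assumed.

> **Theorem.** If $G$ is a countable amenable group with decidable word problem that contains a plane, then $\mathcal E(G)=\Pi$.

Each orbit of a translation-like action of $\mathbb Z^2$ is a plane (compare [Ji]). So is the product of two bi-infinite geodesics, and regular maps send planes to planes. This gives:

> **Corollary.** Conjecture A.1 and Corollary 5.12 of [B] are true. Moreover, $\mathcal E(G)=\Pi$ for every finitely generated amenable group $G$ with decidable word problem into which a product of two infinite finitely generated groups embeds quasi-isometrically or coarsely.

A translation-like action partitions all of $G$ into planes, whereas we use only one. I do not know an amenable group that separates the two hypotheses. The theorem does not subsume [BS].

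**Method.** We do not construct charts of computable entropy. Instead we scatter finite rectangles over $G$. They exchange data where they overlap, and they bound the density of certain entropy-producing *sources*. Three ideas make the entropy of this system controllable.

1. Any system of rectangles of bounded size can be completed to an infinite hierarchy by adding sparse random rectangles.
2. We cannot compute which finite pieces of plane extend forever, so we build a hierarchy for every candidate in parallel. A branch may stop only by attaching to a certificate that it cannot continue.
3. Arbitrary inactive symbols are allowed, so infinite limits of rectangles contribute no extra entropy.

Controlling entropy through frequencies comes from [HM]. Encoding grids by pointers comes from [Je] and [B]. Postponing slow computations to higher levels is standard; see [DRS].

## 2. Conventions

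Elements of $G$ are *sites*, and $(gx)(g')=x(g'g)$. Random configurations always have $G$-invariant law, jointly if there are several. We write $h(x)$ for the measure entropy of a random configuration and $h(X)$ for the topological entropy of a subshift. The *density* of a random family of objects is the expected number located at $1_G$.

We use standard facts from [KL]: the variational principle, upper semicontinuity of entropy on a full shift, monotonicity under factors, and subadditivity under joinings. By Fano's inequality, two random configurations on at most $A$ symbols that differ with density at most $p$ have entropies differing by at most
$$\omega(p)=2\sqrt p+p\log A. \tag{1}$$
We also use mass transport: in an invariant random transport on $G$, the expected mass leaving a site equals the expected mass arriving.

## 3. Geometry

We may assume that the plane $f$ is injective. Indeed, if its fibres have size at most $c$, Hall's theorem selects one point in each block of the $c\times c$ grid so that the images are distinct.

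**Lemma 1.** *For all large $k$ there are finite sets $S=S^{-1}\ni1$ and $F$ in $G$, with $\log|S|=O(k)$ and $|F|=k^3$, and an injection $\varphi:\mathbb Z^2\to G$ such that*
$$\varphi(u')\varphi(u)^{-1}\in S\ \text{ if }\|u-u'\|_\infty\le1,\qquad |\operatorname{im}\varphi\cap Fg|\le6k\ \text{ for all }g. \tag{2}$$

*Proof.* Let $S_0$ consist of $1$ and the steps of $f$. Put $S=S_0^{4k}$ and take any $F$ of size $k^3$. Choose independent uniform points $z_u\in ku+[0,k)^2$ and set $\varphi(u)=f(z_u)$.

The number $|\operatorname{im}\varphi\cap Fg|$ is a sum of independent indicators with mean at most $k$. It is at least $6k$ with probability at most $k^{6k}/(6k)!\le2^{-6k}$. This event involves at most $k^3$ variables, and each variable is involved in at most $k^5$ such events. The Lovász local lemma [AS] and compactness finish the proof. ∎

The sets $Fg$ are *windows*. Put
$$q=2^{10\lfloor k^{3/2}\rfloor},\qquad H_l=2^l,\qquad L_l=q^{H_l},\qquad N_l=L_l^{9/10}\qquad(l\ge0).$$
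Thus $L_{l+1}=L_l^2$. We write $L_l^{o(1)}$ for a factor bounded by $2^{ckH_l}$, with $c$ independent of $k$ and $l$. Examples are $|S|^{H_l}$, $|F|$ and $H_l$. The exponent $o(1)$ tends to zero as $k\to\infty$, **uniformly in $l$**. Throughout, $k$ is sufficiently large.

### The tree of shapes

A *word of level $l$* is an element of $S^{H_l}$ with first letter $1$. For $d\le l$, its prefix of level $d$ is written $w|d$; we use only these prefixes. Its *successors* are its $|S|^{H_l}$ extensions of level $l+1$. The *shape* of a sequence of sites $(g_0,\dots,g_{H-1})$ is
$$(1,\,g_1g_0^{-1},\dots,g_{H-1}g_{H-2}^{-1}).$$

A *patch of level $l$* is an injection $\psi:[-L_l,3L_l)^2\to G$ satisfying (2). A word $w$ of level $l$ *occurs* at $u$ if $(\psi(u+(0,y)))_{0\le y<H_l}$ has shape $w$. Call $w$ *frequent* if, in some patch of level $l$, it occurs at $|S|^{-H_l}L_l^2$ or more points of $[0,L_l)^2$.

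Let $\mathcal T$ be the tree of words all of whose prefixes, including the word itself, are frequent. It is decidable, since the patches of each level can be listed up to right translation. A word *survives to level $m$* if it has an extension of level $m$ in $\mathcal T$.

**Lemma 2.** *$\mathcal T$ has an infinite branch.*

*Proof.* Fix $m$ and count occurrences under $\varphi$ in $[0,L_m)^2$. Start with the word of level $0$ and repeatedly choose the successor that occurs most often. The word chosen at level $l\le m$ has frequency at least $|S|^{-(H_0+\dots+H_{l-1})}\ge|S|^{-H_l}$. It has at least that frequency in one of the squares of side $L_l$ tiling $[0,L_m)^2$, so it is frequent. Hence $\mathcal T$ reaches every level, and König's lemma applies. ∎

### Strips

For each $w\in\mathcal T$, of level $l$, fix a patch $\psi$ witnessing that $w$ is frequent. Write $L=L_l$ and $\beta=|S|^{-H_l}$. For integers $0\le m<L$ and $|c|<L$, the *strip* with parameters $(m,c)$ is the map
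$$(x,y)\mapsto\psi\bigl(x,\;c+\lfloor mx/L\rfloor+y\bigr),\qquad 0\le x<L,\quad 0\le y<H_l.$$
There are fewer than $2L^2$ strips. A strip is *good* if at least $\beta L/4$ of its columns have shape $w$. Note that $\beta L/4\ge|S|^{H_l}N_l$.

**Lemma 3.** *Let $V\subset G$ be finite and non-empty. Let $M$ be the number of pairs $(\sigma,g)$ such that $\sigma$ is a good strip and its translate $\sigma g$ has a column of shape $w$ with bottom site in $V$. Then*
$$\beta L^3\sqrt{|V|}/112\le M\le L^3|V|.$$

*Proof.* Let $U\subseteq[0,L)^2$ be the set of occurrences of $w$, so $|U|\ge\beta L^2$. The *base line* of a strip is the set of points $(x,c+\lfloor mx/L\rfloor)$. Each point of $U$ lies on exactly $L$ base lines. Strips that are not good account for at most $\beta L^3/2\le L|U|/2$ of these incidences.

For good $\sigma$, let $\nu(\sigma,g)$ count the $u\in U$ on its base line with $\psi(u)g\in V$. Then
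$$L|U||V|/2\le\sum\nu\le L|U||V|,$$
which gives the upper bound.

Two points of a base line at $\ell^\infty$-distance $r\ge1$ have horizontal distance $r$, and they confine $m$ to an interval of length $2L/r$. So they share at most $3L/r$ base lines.

Given $u\in U$ and $v\in V$, the equation $\psi(u)g=v$ determines $g$. By injectivity, at most $|V|$ points $u'$ then satisfy $\psi(u')g\in V$. Split these according to their distance from $u$:
$$\sum\nu^2\le|U||V|\Bigl(L+\sum_{1\le r\le\sqrt{|V|}}8r\cdot\frac{3L}r+|V|\frac{3L}{\sqrt{|V|}}\Bigr)\le28L|U||V|^{3/2}.$$
By Cauchy–Schwarz, $M\ge(\sum\nu)^2/\sum\nu^2\ge L|U|\sqrt{|V|}/112$. ∎

## 4. Networks

This section defines a combinatorial model. Section 6 implements it by local rules.

### A clock

Fix a strictly increasing time-constructible function $t$ such that $t(m)$ is at least $L_m$ and at least the time needed to list $\mathcal T$ up to level $m$. With exponents denoting iteration, define
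$$n_0=0,\qquad n_{i+1}=t^{\,n_i+1}(n_i),\qquad T_i(d)=t^{\,n_{i+1}-d}(n_{i+1})\quad(0\le d\le n_{i+1}).$$
Then
$$t(n_i)\le n_{i+1}\le T_i(d)<n_{i+2},\qquad T_i(d-1)=t(T_i(d)). \tag{3}$$
Put $e(l)=i$ when $n_i\le l<n_{i+1}$.

### Pieces

There are 18 *classes*, indexed by $\{*,0,1\}\times\mathbb Z/6$. Each site has 20 *slots* of each class, hence $D=360$ slots in all. Fix an aperiodic Wang tile set [R] and an integer $Q\ge1$.

A *piece of level $l$* is a rectangular array of distinct slots of one class, called its *cells*, with $L_l$ columns of height $H_l$. The sites of adjacent cells differ by left multiplication by an element of $S$. The cells carry matching Wang tiles. Some columns are marked as *sockets*, and the sockets are divided from left to right into *groups* of $N_l$. There are two kinds of pieces.

* A **counter** has class $(*,l\bmod6)$. Its *type* is any word $w$ of level $l$. Its sockets all have shape $w$. It has one group for each successor of $w$, in lexicographic order.

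  A counter of level $0$ is a *source*. It carries a colour in $\{0,\dots,Q\}$, and it is *on* if the colour is non-zero.

* A **certificate** has a type $(i,\delta)$, where $i\ge0$ is its *index* and $\delta$ is a word of level $d$ with $1\le d\le n_{i+1}$. Its class is $(i\bmod2,\,l\bmod6)$, and its level satisfies
$$\max(n_i+1,d)\le l\le T_i(d-1).$$
  If $l<T_i(d-1)$, it has one group. If $l=T_i(d-1)$, it is *final* and has no group. A final certificate is allowed only if $\delta$ does not survive to level $T_i(d)$.

### Links

A *link of height $H$* goes from a socket of one piece, the *child*, to a column of another, the *parent*. The lowest $H$ cells of the two columns must lie at the same sites, in order. At most one link leaves each group. Only the following links are allowed.

* **(a)** From group $\tau$ of a counter of level $l$ to a counter of type $\tau$. The height is $H_l$.
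* **(b)** From group $\tau$ of a counter of level $l$ to a certificate, of any level, whose type is $(i,\tau|d)$ with $i\equiv e(l)\pmod2$. The height is $H_{d-1}$.
* **(c)** From a certificate of level $l$ to one of the same type and level $l+1$. The height is $H_l$.

Each piece counts among its own ancestors and descendants. The link graph has no directed cycles, and each piece has finitely many descendants. A source has at most one counter ancestor of each type, reached by a unique path.

For a counter $R$, let $a(R)$ be the number of sources among its descendants, and $b(R)$ the number of those that are on. At positive levels both numbers are additive over children. At level $l$,
$$b(R)\le a(R)\le\prod_{j=1}^lDL_j<L_l^3.$$
A piece is *hot* if it is an ancestor of an on source.

### The rules

Let $\theta=(\theta_l)$ be a non-increasing sequence of positive rationals with $\theta_0=1$. A **$\theta$-network** consists of pieces in disjoint sets of slots, together with links. Every remaining slot is empty or holds one of $J$ *junk* symbols. We require:

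* **(W)** Each window has at most $120k$ non-empty slots of each class.
* **(B)** Each counter $R$ of level $l$ satisfies $b(R)\le\theta_l\,a(R)$.
* **(H)** A link leaves every group of every hot piece.

Switching sources off preserves these rules.

We encode a network as a configuration on $G$. Each cell records pointers to its neighbours (an element of $S$ and a slot number), its Wang tile, its socket mark, and the slot of the parent cell to which it is linked, if any. Each column spells the type from the bottom up, with two letters per cell and the index in unary on a parallel track. The type fits in the lower half of the column; for sources it is omitted. The colour of a source is stored in its first cell.

Take $J=q^{c_0}$, where the absolute constant $c_0$ is so large that, colours aside, these cell symbols and the richer ones of Section 6 number at most $J$. In (1) take $A=(3J(Q+1))^D$. Define
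$$P(\theta)=\sup\{h(y):y\text{ is a random }\theta\text{-network}\}.$$
This is monotone in $\theta$. No lower bound on $k$ below depends on $Q$.

**Lemma 4.** *For every $l$ we have $P(\theta)\le\varepsilon_k+\omega(\theta_l)$, where $\varepsilon_k=O(k^{-1/2})$ does not depend on $Q$ or $\theta$.*

*Proof.* Let $(w_j)$ be an infinite branch of $\mathcal T$. A hot counter of type $w_j$ has a link from its group $w_{j+1}$. If this link were of kind (b), rule (H) would lead to a final certificate for some word on the branch. That is impossible, because these words survive to every level.

So every on source has an ancestor of type $w_l$, and every source has at most one. Sources have density at most $D/q\le1$. By (B) and mass transport, on sources have density at most $\theta_l$. Switching them all off therefore changes the entropy by at most $\omega(\theta_l)$.

By (W), non-empty slots have density $O(k^{-2})$. The remaining entropy is thus $O(k^{-2}(\log k+\log q))=O(k^{-1/2})$. ∎

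## 5. Computing $P(\theta)$

Define $Y_i(\theta)$ like the set of $\theta$-networks, with these changes:

* counters have level at most $n_i$, and certificates have index less than $i$;
* counters of level $n_i$ have no outgoing links and are exempt from (H).

All rules now have bounded range, so $Y_i(\theta)$ is an SFT.

The next lemma is a uniform instance of the computability of entropy for strongly irreducible SFTs ([HM] for $\mathbb Z^d$, [HP] for finitely generated amenable groups). We give a direct proof.

**Lemma 5.** *The number $h(Y_i(\theta))$ is computable, uniformly in $i$ and $\theta_0,\dots,\theta_{n_i}$.*

*Proof.* Write $Y=Y_i(\theta)$. Call two pieces *related* if they have a common ancestor. We can compute a finite symmetric set $K_0\ni1$ that contains $g'g^{-1}$ whenever $g,g'$ are sites of related pieces.

Let $y\in Y$ and let $V\subset G$ be finite. Delete all junk and all pieces that do not meet $K_0V$, along with their links. Switch off every source related to a deleted piece. No ancestor of a remaining on source has lost a parent or a descendant, so the result lies in $Y$. It agrees with $y$ on $V$ and is empty outside $K_0^2V$.

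This has two consequences. First, the set $\mathcal L_V$ of patterns of $Y$ on $V$ is computable. Second, put $K=K_0^2FF^{-1}K_0^2$. If $V_j\cap KV_{j'}=\emptyset$ for all $j\ne j'$, then any patterns in the sets $\mathcal L_{V_j}$ occur together in a point of $Y$, by superposition.

We claim that for every finite non-empty $E\subset G$,
$$\frac{\log|\mathcal L_E|}{|KE|}\le h(Y)\le\frac{\log|\mathcal L_E|}{|E|}. \tag{4}$$
The upper bound is the infimum rule [DFR]. For the lower bound, order $G$ by independent uniform labels, and put
$$V_g=Eg\setminus\bigcup_{g'\text{ before }g}KEg'.$$
Each point of $Eg$ lies in $V_g$ with probability $1/|KE|$. Shearer's inequality, applied to a uniform element of $\mathcal L_{Eg}$, gives $\mathbb E\log|\mathcal L_{V_g}|\ge\log|\mathcal L_E|/|KE|$. The sets $V_g$ are separated as above. So for every finite $B$,
$$\log|\mathcal L_{EB}|\ge|B|\log|\mathcal L_E|/|KE|.$$
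Letting $B$ run through a Følner sequence proves (4).

To compute $h(Y)$, search for $E$ with $|KE|/|E|$ close to $1$. ∎

**Lemma 6 (truncation).** *For $i\ge1$ we have $P(\theta)\le h(Y_i(\theta))+2\omega(2^{-i})$.*

*Proof.* Let $y$ be a random $\theta$-network and $n=n_i$. Erase the links leaving counters of level $n$. They occupy sites of density at most $D|S|^{H_n}/L_n$.

Next consider a link from a counter of level $l<n$ to a certificate of index $j\ge i$. Erase it, and switch off all sources descending from that counter. Here $e(l)<j$ and $e(l)\equiv j\pmod 2$, so $l<m:=n_{j-1}$. Thus each such link accounts for at most $2L_m^3$ changed sites.

The certificate has level greater than $n_j\ge L_m$, hence height greater than $2^{L_m}$. Each link uses one of its bottom cells, and each cell receives at most $D$ links. So for fixed $j$ these links have density at most $D^22^{-L_m}$.

The resulting configuration $y_1$ therefore differs from $y$ with density at most
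$$D|S|^{H_n}/L_n+\sum_{m\ge n_{i-1}}2D^2L_m^32^{-L_m}\le2^{-i}.$$

Now turn all counters of level greater than $n$, and all certificates of index at least $i$, into junk. Use a fixed injection of cell symbols into junk symbols. The result $y'$ lies in $Y_i(\theta)$, because every remaining counter of level below $n$ that lost a link is no longer hot.

By following pointers, we recover $y_1$ from $y'$ and the set of lower left cells of the converted pieces. That set has density at most $D/L_n\le2^{-i}$. Hence $h(y_1)\le h(y')+\omega(2^{-i})$, and the lemma follows. ∎

The converse is the main step.

**Lemma 7 (completion).** *Suppose $\theta_l=\theta_{n_i}$ for all $l\ge n_i$. Every random $y\in Y_i(\theta)$ can be coupled with a random $\theta$-network that differs from it with density at most $2^{-i}$.*

*If $\theta\equiv1$, we may also arrange that, given $y$, each on source is retained and stays on with probability at least $1/2$.*

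*Proof.* Put $n=n_i$ and call the pieces of $y$ *old*.

**Step 1: proposals.** At each level $l>n$ we use the following types. Each has a *reference word* of level $l$ in $\mathcal T$.

* Counter types $w\in\mathcal T$. The reference word is $w$.
* Certificate types $(j,\delta)$ allowed at level $l$, with $j\ge i$ and $\delta$ of level $d$, such that $\delta$ does not survive to level $T_j(d)$ but $\delta|(d-1)$ survives to level $T_j(d-1)$. Fix an extension $\xi\in\mathcal T$ of $\delta|(d-1)$ of level $T_j(d-1)$, depending only on $(j,\delta)$. The reference word is $\xi|l$.

There are $L_l^{o(1)}$ such types. For each type, make each good strip of its reference word into a piece, with slots not yet assigned. Its sockets are the first columns having the reference shape, as many as needed. Its Wang tiles come from a fixed tiling.

*Propose* each triple (type, good strip, right translate) with probability $L_l^{-3.1}$, independently of the others and of $y$. The expected number of level-$l$ proposals meeting a given window is at most
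$$L_l^{o(1)}\cdot2L_l^2\cdot L_lH_l|F|\cdot L_l^{-3.1}=L_l^{-0.1+o(1)}. \tag{5}$$

A proposal is *crowded* if some window meets it and at least 20 other proposals of its level. By (5) and independence, a proposal that is present is crowded with conditional probability at most
$$L_lH_l|F|\,\bigl(L_l^{-0.1+o(1)}\bigr)^{20}=L_l^{-1+o(1)}. \tag{6}$$

**Step 2: links.** Consider a group in a proposal or in an old counter of level $n$. Let $l-1$ be the level of this piece. We assign the group a target type at level $l$.

* For a certificate, the target is its own type.
* For group $\tau$ of a counter, with $\tau\in\mathcal T$, the target is the counter type $\tau$.
* For group $\tau\notin\mathcal T$, put $j=e(l-1)$, so that $j\ge i$ and $n_j<l\le n_{j+1}$. Let $d\ge1$ be least such that $\tau|d$ does not survive to level $T_j(d)$. It exists because $d=l$ qualifies. The target is $(j,\tau|d)$. This is one of the types in Step 1, by minimality of $d$, or by Lemma 2 if $d=1$.

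In every case, the target's reference word agrees with the shape of the sockets up to the required link height.

Let $V$ be the set of bottom sites of the group's sockets. Since $N_{l-1}=L_l^{0.45}$, we have $L_l^{0.45}/20\le|V|\le L_l^{0.45}$. A *candidate* is a level-$l$ proposal of the target type having a column of the reference shape with bottom site in $V$. Any candidate can be linked to the group. If there is one, make the first possible link, ordering the possibilities by socket number, strip parameters and column number.

By Lemma 3, the expected number of candidates lies between $L_l^{0.125-o(1)}$ and $L_l^{0.35}$. Say that the group *fails* if it has no candidate or has a crowded candidate. Given $y$ and the proposals of levels below $l$, independence and (6) bound the probability of failure by
$$\exp(-L_l^{0.1})+L_l^{0.35}L_l^{-1+o(1)}\le L_l^{-0.6}. \tag{7}$$
In Steps 3 and 4, ancestors are taken with respect to the old links and these new ones.

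**Step 3: collisions.** Simultaneously delete:

* every crowded proposal;
* every old piece or proposal that shares a window with a proposal of the same class and higher level;
* every junk symbol that shares a window with a proposal of its class.

Remove the links into and out of deleted pieces.

A proposal has higher level than every old piece of its class. This is clear for counters. For certificates, the old index is smaller and has the same parity, so the claim follows from (3).

Consequently, a window that meets a retained proposal contains no old material of that class. It meets at most 20 retained proposals of that class, each in at most $6k$ sites. So (W) holds and there are enough slots. At each site, assign slots in order of type, strip parameters and cell coordinates. All these choices commute with translations.

**Step 4: losses.** Call a source of $y$ *unlucky* if one of its ancestors is deleted or has a failing group. Fix a source and a level $l>n$.

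The source has at most one counter ancestor of each type. Each group of such a counter starts at most one chain of certificates. So its ancestors of level below $l$, and their groups, number $L_l^{o(1)}$. They are determined by $y$ and the proposals of levels below $l$.

A proposal of level $l$ can delete a lower piece only if that piece has level at most $l-6$. The ancestors of such levels have $L_l^{1/64+o(1)}$ cells in total. A crowded ancestor makes the group linking to it fail. By (5) and (7), the probability given $y$ that the source is unlucky is therefore at most
$$\sum_{l>n}\Bigl(L_l^{-0.6+o(1)}+L_l^{1/64-0.1+o(1)}\Bigr)\le\sum_{l>n}L_l^{-0.08}\le L_n^{-0.15}. \tag{8}$$
The same bound holds for the probability that any given old piece is deleted.

Switch off all unlucky sources. Now (H) holds. If $\theta\equiv1$, then (B) is automatic; we skip Step 5, and (8) gives the last assertion of the lemma.

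**Step 5: restoring (B).** For each retained old counter $R$, let $u(R)$ be the number of unlucky sources descending from it in $y$. Among the on sources descending from $R$ in $y$, switch off the first $\min(u(R),b(R))$. Order them by slot and by position relative to the lower left cell of $R$.

The new values satisfy $a'(R)\ge a(R)-u(R)$ and $b'(R)\le\max(0,b(R)-u(R))$. Since $\theta_l\le1$, rule (B) holds at all levels $l\le n$. It holds above $n$ by additivity, because $\theta$ is constant from level $n$ on.

Each source has $L_n^{o(1)}$ old counter ancestors. By (8) and mass transport, this step affects density at most $L_n^{-0.15+o(1)}$.

Finally, every changed site shares a window with a proposal, lies in a deleted old piece, or holds a changed colour. The total density is at most $L_n^{-0.1}\le2^{-i}$. ∎

**Proposition 8.**

1. *For eventually constant $\theta$, the number $P(\theta)$ is computable, uniformly in a finite description of $\theta$.*
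2. *Suppose $\theta$ is constant from level $n_i$ on, where $i\ge1$. Let $\gamma\in(0,1/2]$ be rational. Obtain $\theta'$ by multiplying $\theta_l$ by $1-\gamma$ for all $l\ge n_i$. Then*
$$P(\theta')\ge P(\theta)-3\omega(2^{-i})-\omega(2\gamma+2^{-i}/\gamma).$$
3. *For fixed $k$, $P(1,1,\dots)\to\infty$ as $Q\to\infty$.*

*Proof.* If $\theta$ is constant from $n_i$ on, Lemmas 6 and 7 give
$$h(Y_i(\theta))-\omega(2^{-i})\le P(\theta)\le h(Y_i(\theta))+2\omega(2^{-i}). \tag{9}$$
With Lemma 5 this proves part 1.

For part 2, take a random $y\in Y_i(\theta)$ and switch off each source independently with probability $2\gamma$. Consider a counter of level $n_i$ that had $b>0$ on sources. By Chebyshev's inequality, it loses fewer than $\gamma b$ of them with probability at most $2/(\gamma b)$. In that event, switch off all of them. This costs at most $2/\gamma$ sources per counter in expectation.

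The result lies in $Y_i(\theta')$. The density of changes is at most $2\gamma+2D/(\gamma L_{n_i})\le2\gamma+2^{-i}/\gamma$. Now apply (1), and (9) for both $\theta$ and $\theta'$.

For part 3, start with $Q=1$ and $\theta\equiv1$. The sites $\varphi([0,q)\times\{0\})$ carry an on source. Give the elements of $G$ independent uniform labels, and place a translate of this source at each $g$ whose label is least in a fixed large neighbourhood of $g$. This is a random point of $Y_0(\theta)$.

Lemma 7 yields a random network whose on sources have density $\rho>0$. Colouring them independently and uniformly from $\{1,\dots,Q\}$ gives entropy at least $\rho\log Q$. ∎

## 6. Local rules

**Proposition 9.** *Suppose $\theta_l$ is computable in time polynomial in $l$. There is a non-empty SFT $X$ with $h(X)\le P(\theta)$ and the following property. If the sequences $\theta^{(s)}$ agree with $\theta$ on initial segments whose lengths tend to infinity, then*
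$$h(X)\ge\limsup_sP(\theta^{(s)}).$$

*Proof.* Each slot is empty, junk, or *active*. We impose (W), and no other rule on junk. An active slot holds a cell symbol as in Section 4, with further tracks described below.

We repeatedly use one device. A deterministic finite automaton reading a column is simulated by writing its states in the cells, and its verdict is copied along the column. On a finite column this record is unique. Local rules can therefore compare, increment and add numbers written in columns.

**Rectangles.** Pointers lead to active slots of the same class, and opposite pointers are mutually inverse. The presence of each vertical pointer is preserved by horizontal moves, and vice versa. Horizontal and vertical moves commute. Wang tiles match.

Each column holds a number in base $q$, with least significant digit at the bottom. All digits are $0$ if there is no column to the left, and all are $q-1$ if there is none to the right. Moving right adds one, and overflow is forbidden. Explicitly, a carry enters each bottom cell, and it passes upward exactly through digits $q-1$.

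Consider a component of active slots under the four moves. If one of its columns has a bottom and a top, and has height $H$, then the component is a $q^H\times H$ rectangle.

Every other component is infinite. Indeed, a finite one would have cyclic columns. If it had a leftmost column, no carry would ever arise, so it would continue forever to the right. If it had none, the moves would be commuting permutations of a finite set, giving a periodic Wang tiling. We call the infinite components *garbage*.

**Static data.** Tracks that are constant along rows contain:

* the type, with marks at the end of its word and at the top of the lower half of the column (neither mark is present at level $0$);
* the parity of $e(l)$, a finality bit and a hot bit, repeated in every cell;
* for a counter, its type again with one letter per cell, and its first and last successors with two letters per cell;
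* for a counter, numbers $a$ and $b$ in base $q^3$.

A *verifier* reads these data and the class. It checks that $H=2^l$ for some $l$, that the data are well formed and consistent, and that the type and class are allowed at level $l$. For a counter it checks $b\le\theta_la$.

The verifier halts on every input and uses work space $(\log H)^{O(1)}$. Indeed, time-constructibility lets it compare $l$ with $n_i$ and $T_i(d)$ in time polynomial in $l$. For a final certificate, $l=t(T_i(d))$, so survival to level $T_i(d)$ can also be decided in that time. The inequality $b\le\theta_la$ is checked digit by digit, with carries of $l^{O(1)}$ bits.

We run the verifier on a deterministic universal machine, using a column as the tape and performing one step per column. The program is written at the bottom of the leftmost column, and the work tape starts blank. This is a rule of finite range. The alphabet has size $q^{O(1)}$ and **does not depend on the program**.

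There is an $H_*$ such that, for $H\ge H_*$, the simulation fits in space $H$ and halts in fewer than $q^H$ steps. A halted machine keeps its state. The *acceptance rule* forbids a rejecting head in the last column. For $H<H_*$ we leave the machine track blank and impose the verifier's condition directly, again by a rule of finite range.

**Sockets.** Socket marks are constant on columns. In a counter, the vertical pointers of each socket must spell the type. Moving from left to right, we maintain:

* the number of sockets seen modulo $N_l$, in base $q^{9/10}$;
* in a counter, the name $\tau$ of the current group, with two letters per cell, incremented after each group from the first successor to the last;
* one bit saying whether the current group has used a link, and one saying whether all groups are finished.

These enforce the prescribed groups. They also enforce at most one link per group, and exactly one when the hot bit is set.

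**Links.** Only socket cells carry link pointers, and these lead to active slots at the same site. If $c$ is linked to $c'$, then either both are bottom cells, or the cell below $c$ is linked to the cell below $c'$. In particular, a rectangle is never linked with garbage.

For a link from a counter, each linked cell compares its two letters of $\tau$ with the parent's type. The highest linked cell must meet the end mark of that type. If the parent is a counter, this cell must be the child's top cell. If the parent is a certificate, we compare the parity of $e(l)$ with its class.

For a link from a certificate, the parent must be a certificate and the type tracks must agree. The child's top cell must be linked to the parent's half-height mark. These conditions give exactly the links (a), (b) and (c).

**Totals.** A counter of positive level keeps running sums of the numbers $a,b$ arriving through links. At most $D$ digits arrive at each cell, so the carries are bounded. The final sums must equal its own $a,b$. Likewise, the hot bit of a piece of positive level must be the disjunction of the incoming hot bits.

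Colours occur exactly in the first cells of counters of height one. For these, $a=1$, and both $b$ and the hot bit indicate whether the colour is non-zero. By induction over descendants, all totals and hot bits have their intended values.

This defines $X$, which contains the empty configuration. On rectangles, every added track is uniquely determined by the underlying network.

**Upper bound.** Let $x$ be a random point of $X$. Turn its garbage into junk through an injection of active symbols into junk symbols, and forget the added tracks on rectangles. This gives a random $\theta$-network $y$.

Mark each garbage slot independently with probability $p$. Almost surely every garbage component gets a mark, since it is infinite. By following pointers, we recover $x$ from $y$ and the marks. Hence $h(x)\le h(y)+\omega(Dp)$. Letting $p\to0$ gives $h(X)\le P(\theta)$.

**Lower bound.** Suppose $\theta^{(s)}$ agrees with $\theta$ up to level $m_s$, where $m_s\to\infty$. Take a random $\theta^{(s)}$-network of entropy at least $P(\theta^{(s)})-1/s$. Fill in the added tracks, using the verifier for $\theta$. This does not decrease entropy.

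For large $s$, only the acceptance rule can fail. It fails at no more than one cell per piece, and only in pieces of level above $m_s$. So violations have density at most $D/L_{m_s}\to0$. Every weak limit of these laws is therefore supported on $X$. Upper semicontinuity of entropy gives the claim. ∎

## 7. Proof of the theorem

We must show $\Pi\subseteq\mathcal E(G)$. The one-point shift has entropy zero. So let $\alpha>0$ be the limit of a computable non-increasing rational sequence $(\alpha_s)$.

Choose $k$ so large that all the estimates above hold and $\varepsilon_k<\alpha$. Then, by Proposition 8(3), choose $Q$ with $P(1,1,\dots)\ge\alpha$. Compute rationals $\gamma_s\in(0,1/2]$ with $\omega(3\gamma_s)\le2^{-s-1}$.

The following algorithm maintains an eventually constant sequence $\theta$, starting from $\theta\equiv1$. Stage $s=1,2,\dots$ repeats these steps.

1. Using Proposition 8(1), compute a rational $r$ with $|r-P(\theta)|\le2^{-s}$.
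2. If $r\le\alpha_s+2\cdot2^{-s}$, end the stage and call the current sequence $\theta^{(s)}$.
3. Otherwise, choose $i\ge1$ larger than all earlier choices, with $2^{-i}\le\gamma_s^2$ and $3\omega(2^{-i})\le2^{-s-1}$. Output $(i,\gamma_s)$, and multiply $\theta_l$ by $1-\gamma_s$ for all $l\ge n_i$.

The index $i$ may be increased freely and is written in binary. So we can also arrange that it exceeds the number of computation steps performed by the time it is output.

**The inequality $P(\theta)\ge\alpha$ is preserved.** Step 3 is reached only when $P(\theta)>\alpha+2^{-s}$. By Proposition 8(2), it lowers $P(\theta)$ by at most $2^{-s}$.

**Every stage ends.** Otherwise the eventual value of $\theta$ would tend to zero, and Lemma 4 would eventually give $P(\theta)<\alpha$. Therefore
$$\alpha\le P(\theta^{(s)})\le\alpha_s+3\cdot2^{-s}\qquad\text{for all }s.$$

**The limit is realized.** A pair output after step $l$ of the computation has $n_i\ge i>l$, so it affects only levels above $l$. Hence the sequences $\theta^{(s)}$ decrease to a sequence $\theta^\infty$, and agree with it on initial segments whose lengths tend to infinity.

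Moreover, $\theta^\infty_l$ is computable in time polynomial in $l$. Run the algorithm for $l$ steps, and multiply the factors $1-\gamma$ over the output pairs $(i,\gamma)$ with $n_i\le l$.

Let $X$ be the SFT given by Proposition 9 for $\theta^\infty$. By that proposition and the monotonicity of $P$,
$$\alpha\le\limsup_sP(\theta^{(s)})\le h(X)\le P(\theta^\infty)\le\inf_sP(\theta^{(s)})\le\alpha.$$
Thus $h(X)=\alpha$. ∎
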